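# A short proof of the Last–Penrose theorems on the lilypond model, with exponential cluster tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Last and Penrose proved cluster tail bounds, central limit theorems and a non-trivial enhancement threshold for the Poisson lilypond model. We derive all of these from one screening statement: a descending chain of touching grains that visits a typical region is short, whatever the configuration outside that region. The proof also improves the tail bounds from stretched-exponential to exponential.

## 1. Introduction

Balls $B(x,r)\subset\mathbb R^d$ are closed, and $b$ is the volume of the unit ball. A *configuration* is a locally finite set $\varphi\subset\mathbb R^d$ with at least two points. We write $\varphi^x=\varphi\cup\{x\}$. By Heveling and Last [HL], every configuration carries a unique system of radii $\rho(y)=\rho(y,\varphi)\ge0$ with the following two properties.

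* **(L1)** $\rho(y)+\rho(z)\le|y-z|$ for distinct $y,z\in\varphi$. If equality holds, we say that $y$ and $z$ *touch*.
* **(L2)** Every $y\in\varphi$ has a *stopper*: a point $z$ that touches $y$ and has $\rho(z)\le\rho(y)$.

This is the *lilypond model*. The balls $B(y,\rho(y))$ are its *grains*. Put
$$Z^\delta(\varphi)=\bigcup_{y\in\varphi}B(y,\rho(y)+\delta),\qquad \delta\ge0 .$$
The connected components of $Z^0(\varphi)$ are the *clusters*.

Let $\Phi$ be a Poisson process of unit intensity on $\mathbb R^d$. Let $\mathcal C^\delta$ be the component of $Z^\delta(\Phi^0)$ containing the origin, and let $\#\mathcal C^\delta$ be the number of points of $\Phi^0$ in it. Write $\mathcal C=\mathcal C^0$. The letters $c,C$ denote positive finite constants that may change from line to line.

**Theorem 1 (tails).** There is $\delta>0$ such that, if $T$ is any of $\operatorname{vol}\mathcal C^\delta$, $\operatorname{diam}\mathcal C^\delta$, $\#\mathcal C^\delta$, then
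$$\mathbb P(T\ge t)\le Ce^{-ct},\qquad t>0.$$
In particular, these bounds hold for $\mathcal C$. Conversely, for $t\ge2$,
$$\mathbb P(\operatorname{vol}\mathcal C\ge t)\ge e^{-Ct},\qquad
\mathbb P(\operatorname{diam}\mathcal C\ge t)\ge e^{-C\min(t^d,\;t\log t)},\qquad
\mathbb P(\#\mathcal C\ge t)\ge e^{-Ct\log t}.$$

**Theorem 2 (enhancement).** Let $\delta_c$ be the infimum of those $\delta>0$ for which $Z^\delta(\Phi)$ has an unbounded component with positive probability. Then $0<\delta_c<\infty$ if $d\ge2$, and $\delta_c=\infty$ if $d=1$.

Let $W$ be a compact convex set of volume 1 with $0$ in its interior, and let $W_n=n^{1/d}W$. Let $\chi_{n,m}$ consist of $m$ independent uniform points in $W_n$. Let $g:\mathbb R_+\to\mathbb R$ be measurable and not almost everywhere constant, with $|g(t)|\le C(1+t^\beta)$ for some $\beta>0$. For a finite configuration put
$$H_g(\varphi)=\sum_{y\in\varphi}g(\rho(y,\varphi)),\qquad H_\kappa(\varphi)=\text{the number of clusters}.$$
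On sets with at most one point, let $H_g=0$ and let $H_\kappa$ be the number of points.

**Theorem 3 (central limit theorems).** Let $H$ be $H_g$ or $H_\kappa$. There are constants $0<\tau^2\le\sigma^2<\infty$, independent of $W$, such that $F_n=H(\Phi\cap W_n)$ and $F_n'=H(\chi_{n,n})$ satisfy
$$\frac{\operatorname{Var}F_n}{n}\to\sigma^2,\quad
\frac{F_n-\mathbb EF_n}{\sqrt n}\Rightarrow N(0,\sigma^2),\quad
\frac{\operatorname{Var}F'_n}{n}\to\tau^2,\quad
\frac{F'_n-\mathbb EF'_n}{\sqrt n}\Rightarrow N(0,\tau^2).\tag{1}$$

### Previous results

Häggström and Meester [HM] proved that all clusters of the Poisson model are bounded. Daley and Last [DL] extended this to other point processes. Theorems 2 and 3 are due to Last and Penrose [LP, Theorems 6.1, 5.1, 5.2]. Ebert and Last [EL] proved a central limit theorem for convex grains using the stabilization arguments of [LP]. I know of no simpler proof of Theorems 2 and 3 than that of [LP].

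The best earlier tail bounds I know are those of [LP, Theorem 4.1]. The table shows the range in which $-\log\mathbb P(T\ge t)$ is placed, up to constant factors.

| $T$ | Last–Penrose | Theorem 1 |
|---|---|---|
| $\operatorname{vol}\mathcal C$ | $t^{1/(d+1)}$ to $t$ | $t$ |
| $\operatorname{diam}\mathcal C$ | $t^{d/(d+1)}$ to $t^d$ | $t$ to $\min(t^d,t\log t)$ |
| $\#\mathcal C$ | $t^{d/(d+1)}$ to $t^2$ | $t$ to $t\log t$ |

(In the last row, $d/(d+1)$ is the stated exponent. The argument in the arXiv version of [LP] gives $1/(d+1)$.) Last and Penrose asked for the correct powers of $t$. By Theorem 1 the power is 1 in all three cases, although a logarithmic gap remains in the last two. For the related nearest-neighbour graph, the decay rate of the diameter was found in [KMN].

### What is new in the proof

The proof in [LP] builds stopping sets and a radius of stabilization. It upgrades these to external stabilization using eight nested fences and a lemma that glues two lilypond models together. It then repeats the construction inside $W_n$. We make three simplifications.

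1. **One screening statement replaces that construction.** A change of radius propagates along a descending chain of *touching* grains, and such a chain can be controlled from either end. Read forwards, it shows that distant points do not affect nearby grains. Read backwards, it shows that an inserted point does not affect distant grains. The same statement confines the clusters, and it holds in every convex domain.
2. **The number of clusters is a sum of local scores.** So $H_g$ and $H_\kappa$ are treated by one argument.
3. **One count of lattice animals gives $\delta_c>0$ and all three upper tail bounds.** No stochastic domination theorem is needed.

Several ingredients are borrowed, and all of them are proved again here. Descending chains and their first-moment bound come from [HM, DL], and uniqueness of stoppers is in [DL]. That each finite component of an outdegree-one graph has one loop is standard; see [KMN]. From [LP] we take the alternating comparison in Lemma 4, the splitting of a path into two chains, the use of nearby points to keep out large grains, the use of blocks for $\delta_c>0$, and the test configurations in Section 5.3.

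Besides elementary properties of Poisson processes, we quote three results, all of which [LP] also quotes. They are the existence and uniqueness theorem above, percolation of Poisson balls of a large fixed radius when $d\ge2$ [MR], and the general central limit theorem of Penrose and Yukich, stated in Section 5.

## 2. Chains

Let $D(y)$ be the distance from $y\in\varphi$ to the nearest other point of $\varphi$. A stopper of $y$ lies within distance $2\rho(y)$ of $y$. Hence all radii are positive, and (L1) gives
$$D(y)/2\le\rho(y)<D(y).\tag{2}$$
In particular, a grain contains exactly one point of the configuration. We also use the following observation, for $s,r>0$.

**(O)** If $|y-x|\ge s+r$ and the grain of $y$ meets $B(x,s)$, then that grain contains $B(z,r)$, where $z$ is the point of the segment $[x,y]$ with $|z-x|=s+r$.

Indeed, $|y-z|+r=|y-x|-s\le\rho(y)$.

A *chain* is a finite or infinite sequence of distinct points whose step lengths are non-increasing. Given configurations $\psi,\psi'$, possibly equal, a *contact chain* is a chain in which every two consecutive points touch in the model on $\psi$ or in the model on $\psi'$.

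**Lemma 4.** Suppose $y_0\in\psi\cap\psi'$ has different radii in $\psi$ and $\psi'$. Then some contact chain starting at $y_0$ is infinite or ends in $\psi\,\triangle\,\psi'$.

*Proof.* Write $\rho,\rho'$ for the two systems of radii, and put $m=\min(\rho,\rho')$ on $\psi\cap\psi'$. Suppose $y_i\in\psi\cap\psi'$ has different radii. By symmetry, say $\rho(y_i)<\rho'(y_i)$. Let $y_{i+1}$ be a stopper of $y_i$ in $\psi$. Then $\ell_i:=|y_i-y_{i+1}|\le2m(y_i)$.

If $y_{i+1}\notin\psi'$, stop. Otherwise
$$\rho'(y_{i+1})\le\ell_i-\rho'(y_i)<\ell_i-\rho(y_i)=\rho(y_{i+1})\le\ell_i/2 .$$
So $y_{i+1}$ also has different radii, and we continue. Since $2m(y_{i+1})<\ell_i\le2m(y_i)$, the points are distinct and the steps decrease. ∎

Call a finite configuration *generic* if each point has exactly one stopper. Call two points *twins* if they touch and have equal radii.

**Lemma 5.** For each $m\ge2$, Lebesgue-almost every $m$-point configuration is generic. In a generic configuration:

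(i) any two centres in the same cluster are the starting points of two contact chains with a common last point;

(ii) each cluster contains exactly one pair of twins.

*Proof.* Fix a point $y$. Let $Q$ be the rational span of the distances between the other $m-1$ points, and let $u$ be a stopper of $y$. If $\rho(u)=\rho(y)$, then $\rho(y)=|y-u|/2$. Otherwise, follow stoppers from $u$ until the radius first fails to drop. This walk avoids $y$ and ends in twins, whose radius is half their distance. Working back along the walk gives $\rho(u)\in Q$. In both cases $\rho(y)\in a|y-u|+Q$ for some $a\in\{\frac12,1\}$.

So if $y$ has two stoppers $u\neq v$, then $a|y-u|-a'|y-v|\in Q$ for some $a,a'\in\{\frac12,1\}$. The points $u,v$ lie in different directions from $y$, since otherwise their grains would overlap. Hence the gradient of this expression with respect to $y$ is non-zero. With the other points fixed, $y$ is therefore confined to countably many smooth hypersurfaces. Fubini's theorem gives the first claim.

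(i) Join the two centres by a self-avoiding path $y_0,\dots,y_n$ of touching points. If $0<i<n$ and $\rho(y_{i-1})\le\rho(y_i)$, then $y_{i-1}$ is the only stopper of $y_i$, so $\rho(y_{i+1})>\rho(y_i)$. Thus the radii are non-increasing up to some index $j$ and non-decreasing after it. Each step length is the sum of two consecutive radii, so $y_0,\dots,y_j$ and $y_n,\dots,y_j$ are contact chains.

(ii) Draw an arrow from each point to its stopper. A touching pair carries two arrows if it is a pair of twins, and one otherwise. So a cluster with $n$ centres and $q$ pairs of twins has $n-q$ touching pairs. It is connected, so $q\le1$. A centre of least radius in the cluster and its stopper are twins, so $q=1$. ∎

## 3. Screening

Fix a closed convex set $K\subset\mathbb R^d$, a point $x\in K$ and an integer $r\ge1$. Put
$$k=r^{d+1},\qquad L=4rk,\qquad B_j=B(x,jL).$$
A configuration $\varphi\subset K$ is *good at $(x,r)$* if:

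* **(G1)** for every $z\in K\cap B_9$, the ball $B(z,r)$ contains at least two points of $\varphi$;
* **(G2)** $\varphi\cap B_{10}$ contains no chain of $k$ steps, each of length at most $2r$.

This property depends only on $\varphi\cap B_{10}$. A *variant* of $\varphi$ is a configuration $\psi\subset K$ that agrees on $B_{10}$ with $\varphi$ or with $\varphi^x$. It is arbitrary in $K\setminus B_{10}$.

**Proposition 6.** Let $\varphi$ be good at $(x,r)$, and let $\psi,\psi'$ be variants of $\varphi$.

(a) Every grain of $\psi$ that meets $B_8$ has radius less than $r$. If two points touch in $\psi$ and one of them is in $B_7$, their distance is less than $2r$.

(b) *(Screening.)* Every contact chain for $\psi,\psi'$ that visits $B_6$ is finite and has total length at most $L$.

Consequently:

(c) If $\psi$ and $\psi'$ agree on $B_{10}$, they have the same grains meeting $B_5$.

(d) If $\psi$ is finite, then $\rho(y,\psi^x)=\rho(y,\psi)$ for all $y\in\psi\setminus B_1$.

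(e) If $\psi$ is finite and generic, no cluster of $\psi$ meets both $B_1$ and $\partial B_4$.

*Proof.* (a) Suppose the grain of $y$ meets $B_8$. If $y\notin B_9$, then by (O) and convexity the grain contains a ball $B(z,r)$ with $z\in K\cap B_9$. By (G1) it then contains two points of $\psi$, which is impossible. So $y\in B_9$, and (G1) with $z=y$ gives $\rho(y)<D(y)\le r$. For the second claim, a grain centred in $B_7$ lies in $B_8$, so any grain touching it also meets $B_8$.

(b) Let $w\in B_6$ be on the chain, and move from $w$ along the chain in either direction. By (a), each step taken from a point of $B_7$ is shorter than $2r$. Also, $2k$ such steps cannot take us out of $B_7$, because $2k\cdot2r=L$. So the first $2k+1$ steps in either direction, as far as they exist, are shorter than $2r$ and stay in $B_8$.

If the chain had more than $2k$ steps, it would therefore contain $2k+2$ consecutive points of $\varphi^x\cap B_8$ joined by steps shorter than $2r$. The first $k+1$ or the last $k+1$ of these points avoid $x$, which contradicts (G2). So the chain has at most $2k$ steps, each shorter than $2r$.

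(c) Suppose a point of $B_6$ has different radii in $\psi$ and $\psi'$. By Lemma 4 it starts a contact chain that is infinite or leaves $B_{10}$, contradicting (b). By (a), every grain meeting $B_5$ is centred in $B_6$.

(d) Suppose the radius of $y$ changes. Lemma 4, applied to the finite variants $\psi$ and $\psi^x$, gives a contact chain from $y$ to $x$. By (b), $|y-x|\le L$.

(e) A cluster meeting $B_1$ has a centre in $B(x,L+r)$. By Lemma 5(i) and two applications of (b), all its centres lie in $B(x,3L+r)$. So the cluster lies in $B(x,3L+2r)$, and $2r<L$. ∎

**Lemma 7.** Let $X=\Phi$ and $K=\mathbb R^d$, or let $X=\chi_{n,m}$ and $K=W_n$ with $n\ge4$ and $n/2\le m\le3n/2$. For all $x\in K$ and all integers $r\ge1$,
$$\mathbb P(X\text{ is not good at }(x,r))\le Ce^{-cr},$$
where $c,C$ depend only on $d$ and $W$.

*Proof.* Choose at most $CL^d$ points of $K\cap B_9$ such that every point of this set is within $r/2$ of a chosen one. If (G1) fails, then for some chosen $z$ the number $N$ of points of $X$ in $B(z,r/2)$ is at most 1.

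The variable $N$ is Poisson or binomial, and we may assume that its mean $\mu$ is at least $cr^d$. This is clear for $\Phi$. For $\chi_{n,m}$, put $\theta=r/(2\operatorname{diam}W_n)$. If $\theta\ge1$, then $N=m\ge2$ and (G1) cannot fail. Otherwise $W_n\cap B(z,r/2)$ contains $z+\theta(W_n-z)$, which has volume $(r/(2\operatorname{diam}W))^d$. Since $\mathbb P(N\le1)\le2\,\mathbb E2^{-N}\le2e^{-\mu/2}$, condition (G1) fails with probability at most $CL^de^{-cr^d}$.

The intensity of ordered $(k+1)$-tuples of distinct points of $X$ is at most $(3/2)^{k+1}$. Parametrize a chain by its first point and its $k$ increments, whose lengths must come in one prescribed order. The expected number of chains forbidden by (G2) is then at most
$$(3/2)^{k+1}\,b(10L)^d\,\frac{(b(2r)^d)^k}{k!}\le CL^d\,(C/r)^k,$$
using $k!\ge(k/e)^k$ and $k=r^{d+1}$. Since $L=4r^{d+2}$, both bounds are at most $Ce^{-cr}$. ∎

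## 4. Proof of Theorems 1 and 2

Take $K=\mathbb R^d$. By Lemma 7, almost surely $\Phi$ is good at $(0,r)$ for all large $r$. By Proposition 6(a), each bounded set then meets only finitely many grains of $\Phi$ or $\Phi^0$. So the components of $Z^\delta(\Phi)$ and $Z^\delta(\Phi^0)$ are path-connected unions of enlarged grains.

### 4.1 Upper bounds

Tile $\mathbb R^d$ by closed cubes of side $L/d$ centred at the *sites* $x\in(L/d)\mathbb Z^d$. Each cube has diameter at most $L$. Two sites are adjacent if their cubes meet. An *$n$-animal* is a connected set of $n$ sites containing $0$. Walking around a spanning tree shows that there are at most $\Lambda^n$ of them, where $\Lambda=9^d$. Let $M$ be the number of sites in $B(0,20L)$, and put $p=(e\Lambda)^{-M}$. The numbers $\Lambda,M,p$ depend only on $d$.

Call a site $x$ *blocked* if $\Phi$ is good at $(x,r)$ and no path in $Z^\delta(\Phi\cap B_{10})$ joins $B_1$ to $\partial B_4$. As before, $B_j=B(x,jL)$. This event depends only on $\Phi\cap B_{10}$, and its probability does not depend on $x$.

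Suppose $\Phi$ is good at $(x,r)$. The grains of $\Phi\cap B_{10}$, together with $B_1$ and $\partial B_4$, are finitely many compact sets. A sufficiently small enlargement of the grains creates no new intersections among them. By Lemma 5 and Proposition 6(e), $x$ is therefore almost surely blocked for all small enough $\delta$. So by Lemma 7 we can fix first $r$, and then $\delta\in(0,1]$, such that
$$\mathbb P(x\text{ is not blocked})\le p.$$

Let $A$ be the set of sites whose cubes meet $\mathcal C^\delta$. It is connected and contains $0$.

*Claim. If $|A|>M$, then no site $x\in A$ with $|x|>20L$ is blocked.*

Indeed, $\mathcal C^\delta$ meets $B_1$. It is not contained in $B_4$, since otherwise $A\subset B_5$ and $|A|\le M$. So it contains a path in $B_4$ from $B_1$ to $\partial B_4$. This path is covered by enlargements of grains of $\Phi^0$ that meet $B_5$. If $\Phi$ is good at $(x,r)$, then by Proposition 6(c) these are also grains of $\Phi\cap B_{10}$, because $0\notin B_{10}$. This proves the claim.

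From any $n$-animal we can greedily select, starting with $0$, at least $n/M$ sites at mutual distances greater than $20L$. These sites are blocked independently. If $|A|\ge n>M$, then $A$ contains an $n$-animal, and by the claim none of its selected sites other than $0$ is blocked. Hence
$$\mathbb P(|A|\ge n)\le\Lambda^np^{\,n/M-1}=p^{-1}e^{-n},\qquad n>M.\tag{3}$$

The bounds for volume and diameter follow, since $\operatorname{vol}\mathcal C^\delta\le L^d|A|$ and $\operatorname{diam}\mathcal C^\delta\le L|A|$.

If $|A|\le n$, then $\mathcal C^\delta$ is covered by the cubes of some $n$-animal. For a fixed animal, the number $N$ of points of $\Phi$ in its cubes is Poisson, with $\mathbb Ee^N\le e^{(e-1)L^dn}$. By Markov's inequality,
$$\mathbb P(\#\mathcal C^\delta\ge an+1)\le\mathbb P(|A|>n)+\Lambda^ne^{(e-1)L^dn-an}.$$
For a large constant $a$, the right side is at most $Ce^{-n}$. This proves the upper bounds in Theorem 1.

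### 4.2 Proof of Theorem 2

By (3), $\mathcal C^\delta$ is almost surely bounded. By the Mecke formula, the expected number of points of $\Phi$ in unbounded components of $Z^\delta(\Phi)$ is then zero. So $\delta_c\ge\delta>0$.

If $d\ge2$, the set $\bigcup_{y\in\Phi}B(y,s)\subset Z^s(\Phi)$ has an unbounded component for large $s$ [MR]. So $\delta_c<\infty$.

Let $d=1$ and $s>0$. Suppose that $[x-s-1,x+s+1]$ contains no point of $\Phi$, and that each of the two adjacent unit intervals contains at least two. By (2), the point nearest to $x$ on each side has radius less than 1, and no other grain covers that point. So $x\notin Z^s(\Phi)$. By independence, this almost surely happens for arbitrarily large positive and negative $x$. Hence $\delta_c=\infty$. ∎

### 4.3 Lower bounds

If $\Phi\cap B(0,2s)=\emptyset$, then $\mathcal C\supset B(0,s)$ by (2). This gives
$$\mathbb P(\operatorname{vol}\mathcal C\ge t)\ge e^{-2^dt},\qquad \mathbb P(\operatorname{diam}\mathcal C\ge t)\ge e^{-bt^d}.$$

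For the remaining bounds we build a string of slowly growing grains. Let $n=\lceil t\rceil$ and $\varepsilon=1/(5n^2)$. Put $a_i=1+i/n$ for $1\le i\le n$, and $a_0=a_1$. Place points $z_0=0,z_1,\dots,z_n$ in order along a ray, with $|z_i-z_{i-1}|=a_{i-1}+a_i$.

Consider the event that $\Phi$ has exactly one point $y_i$ in $B(z_i,\varepsilon)$ for each $1\le i\le n$, and no other point in $\bigcup_{i=0}^nB(z_i,10)$. Its probability is at least
$$(b\varepsilon^d)^ne^{-(n+1)b10^d}\ge e^{-Ct\log t}.$$

On this event put $y_0=0$ and $\eta=\{y_0,\dots,y_n\}$. Define $s_0=s_1=|y_1|/2$, and $s_i=|y_i-y_{i-1}|-s_{i-1}$ for $i\ge2$. Each step adds an error of at most $2\varepsilon$, so $|s_i-a_i|\le2n\varepsilon=2/(5n)$. Hence $0<s_0=s_1<s_2<\dots<s_n$. For $j\ge i+2$ we have
$$|y_j-y_i|\ge a_i+a_j+2-2\varepsilon>s_i+s_j.$$
So the $s_i$ are the lilypond radii of $\eta$, and consecutive points touch.

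In $\Phi^0$, a stopper of $y_i$ lies within distance $2D(y_i)\le8+4\varepsilon$ of $y_i$, so it belongs to $\eta$. The radii of $\Phi^0$, restricted to $\eta$, therefore satisfy (L1) and (L2). By uniqueness they equal the $s_i$. Thus $\eta\subset\mathcal C$, which gives $\#\mathcal C\ge t$ and $\operatorname{diam}\mathcal C\ge t$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 3

Write $\Delta_xH(\varphi)=H(\varphi^x)-H(\varphi)$. We use the following general result, stated for our windows.

**Theorem (Penrose–Yukich [PY, Theorem 2.1]).** Let $H$ be a measurable, translation-invariant function of finite subsets of $\mathbb R^d$. Assume:

* **(P1)** For some $\gamma>0$, $|H(\varphi)|\le\gamma(\operatorname{diam}\varphi+\#\varphi)^\gamma$ for all non-empty finite $\varphi$.
* **(P2)** There are almost surely finite random variables $S$ and $\Delta$ such that, almost surely, $\Delta_0H((\Phi\cap B(0,S))\cup\zeta)=\Delta$ for all finite $\zeta\subset\mathbb R^d\setminus B(0,S)$.
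* **(P3)** $\mathbb E|\Delta_xH(\chi_{n,m})|^4$ is bounded over $n\ge4$, $n/2\le m\le3n/2$ and $x\in W_n$.

Then (1) holds with constants $0\le\tau^2\le\sigma^2<\infty$ that do not depend on $W$. If $\Delta$ is not almost surely constant, then $\tau^2>0$.

### 5.1 Reduction to scores

By Lemma 5, the number of clusters of $\Phi\cap W_n$ or $\chi_{n,n}$ almost surely equals the number of pairs of twins, provided there are at least two points. So we may replace $H_\kappa$ by the number of such pairs, keeping its values on sets with at most one point. Both functionals now have the form $H(\varphi)=\sum_{y\in\varphi}\xi(y,\varphi)$ on configurations, where
$$\xi(y,\varphi)=g(\rho(y,\varphi))\qquad\text{or}\qquad\xi(y,\varphi)=\tfrac12\#\{\text{twins of }y\}.$$
The second score is at most $3^d$, by comparing volumes in $B(y,3\rho(y))$. In both cases, $|\xi(y,\varphi)|\le C(1+\rho(y,\varphi)^\beta)$, and the score is determined by the grain of $y$ and the grains touching it. Since $\rho(y,\varphi)\le\operatorname{diam}\varphi$, condition (P1) holds.

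### 5.2 Conditions (P2) and (P3)

Let $\varphi$ be good at $(x,r)$, with $x\notin\varphi$. Let $\psi\subset K$ be finite and agree with $\varphi$ on $B_{10}$. By Proposition 6(d), inserting $x$ into $\psi$ changes only grains centred in $B_1$. By part (a), these touch only grains centred in $B_2$, both before and after the insertion. Therefore
$$\Delta_xH(\psi)=\sum_{y\in\psi^x\cap B_2}\xi(y,\psi^x)-\sum_{y\in\psi\cap B_2}\xi(y,\psi).$$
By (a) again, the right side involves only grains centred in $B_3$, and these have radii less than $r$. With part (c) we conclude that
$$\Delta_xH(\psi)\text{ depends only on }\varphi\cap B_{10},\qquad|\Delta_xH(\psi)|\le Cr^\beta\bigl(1+\#(\varphi\cap B_2)\bigr).\tag{4}$$

For $X$ and $x$ as in Lemma 7, let $R$ be the least $r$ such that $X$ is good at $(x,r)$. Then $R<\infty$ almost surely, and $\mathbb P(R=r)\le Ce^{-cr}$.

Take $X=\Phi$ and $x=0$. The first part of (4) gives (P2), with $S=40R^{d+2}$.

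Take $X=\chi_{n,m}$. For each $r$, the count $N_r=\#(X\cap B_2)$ is binomial with mean at most $Cr^{d(d+2)}$, so $\mathbb E(1+N_r)^8\le Cr^{8d(d+2)}$. By (4) and the Cauchy–Schwarz inequality,
$$\mathbb E|\Delta_xH(X)|^4\le C\sum_{r\ge1}r^{4\beta}\bigl(\mathbb E(1+N_r)^8\bigr)^{1/2}\,\mathbb P(R=r)^{1/2}\le C,$$
uniformly in $n,m,x$. This is (P3).

### 5.3 Positivity of the variance

Suppose that $\Delta=a$ almost surely, for a constant $a$. We first show that, for every $m\ge2$,
$$\Delta_0H(\eta)=a\quad\text{for almost every $m$-point configuration }\eta.\tag{5}$$

Fix $s>0$. Let $E$ be the event that every unit ball centred on the sphere $\partial B(0,s+1)$ contains at least two points of $\Phi\setminus B(0,s+1)$. This event has positive probability: cover the sphere by finitely many balls of radius $1/2$ centred on it, and require two points in the outer part of each. It is also independent of $\eta=\Phi\cap B(0,s+1)$.

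Suppose that $E$ occurs and that $\eta$ consists of $m$ points, all in $B(0,s/3)$. Take $t\ge\max(S,s+2)$ and put $\psi=(\Phi\cap B(0,t))\setminus\eta$. By (O), no grain of $\psi$ meets $B(0,s)$. By (2), all grains of $\eta$ and of $\eta^0$ lie in $B(0,s)$. By uniqueness, the model on $\eta\cup\psi$ is the disjoint union of the models on $\eta$ and on $\psi$, and likewise with $\eta^0$ in place of $\eta$. Hence
$$\Delta=\Delta_0H(\eta\cup\psi)=\Delta_0H(\eta).$$
Conditionally on the event considered, the points of $\eta$ are independent and uniform in $B(0,s/3)$. Since $s$ is arbitrary, (5) follows.

Now take $\eta=\{u,u+v\}$ with $0<|v|<|u|$ and $u\cdot v>0$. Checking (L1) and (L2) shows that inserting $0$ leaves both radii equal to $|v|/2$, and gives $0$ the larger radius $|u|-|v|/2$.

For $H_g$, (5) therefore gives $g(|u|-|v|/2)=a$ for almost all such $u,v$. By Fubini's theorem, for almost every $v$ we have $g=a$ almost everywhere on $(|v|/2,\infty)$. So $g$ is almost everywhere constant, a contradiction.

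For the twin count, the same configurations give $a=0$. But consider a generic $\eta=\{w,u,u+v\}$ with $0<|w|,|v|<1$ and $|u|>10$. Three points always form a single cluster, so $\eta$ has one pair of twins. The configuration $\eta^0$ has two, namely $\{0,w\}$ and $\{u,u+v\}$. So $a=1$, a contradiction.

Thus $\Delta$ is not almost surely constant, and Theorem 3 follows. ∎
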